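\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inn}{int}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\kb}{{\bar k}}
\newcommand{\Gb}{\overline G}
\newcommand{\Xb}{\overline X}
\newcommand{\Xc}{{\overline X}{}^c}
\newcommand{\hT}{\widehat T}
\newcommand{\hS}{\widehat S}
\newcommand{\oa}{{\omega,\mathrm{alg}}}

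\title{Invariant valuations and the unramified Brauer group\\
of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a homogeneous space of a connected linear algebraic group $G$ over
a field $k$ of characteristic zero, with a smooth compactification $X^c$.
Suppose that $\Pic\Gb=0$ and that the geometric stabilizer $H$ is \emph{of
type (ssumult)}: it has a connected normal subgroup without characters such
that the quotient $S$ is of multiplicative type. Write $T$ for the largest
quotient torus of $G$. Borovoi, Demarche and Harari
\cite[Th\'eor\`eme 8.1]{BDH} constructed an injection
\[
\Br_1X^c/\Br k\hookrightarrow\Sha^1_\oa([\hT\to\hS]),
\]
which is bijective if $X(k)\ne\emptyset$ or $H^3(k,\Gm)=0$. Our aim is to give
a short and elementary proof of their theorem.

The formula expresses the group behind the algebraic Brauer--Manin obstruction
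in terms of two character modules. Its substance is the assertion that
\begin{equation}\label{vanish}
H^1(C,\Pic\Xc)=0\quad\text{for every procyclic subgroup }
C\subset\Gal(\kb/k).
\end{equation}
For tori this goes back to Voskresenski\u\i\ (see \cite{CTS1}). For groups it
is due to Colliot-Th\'el\`ene and Kunyavski\u\i\ \cite{CTK1}, and Borovoi and
Kunyavski\u\i\ \cite{BK} later gave an algebraic proof. Connected stabilizers
were treated in \cite{CTK2}, by means of a theorem on degenerations of
homogeneous spaces which rests on an existence theorem for rational points.

In \cite{BDH}, the assertion \eqref{vanish} is reduced to finite fields by
Hodge theory, specialization of the Picard scheme and Serre's version of the
Chebotarev theorem. From finite fields one passes to global function fields
and their completions. There one needs a local duality theorem for complexes,
a compatibility formula between two pairings, and the theorems of Bruhat--Tits
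and Douai on nonabelian $H^1$ and $H^2$. Lucchini Arteche's formula \cite{LA},
for arbitrary stabilizers in a semisimple simply connected group, is also
proved through finite fields and local duality.

We use none of these tools. We fix an element $\sigma\in\Gal(\kb/k)$ and
construct $\sigma$-invariant valuations of $\kb(X)$, by taking the order of a
function along the generic translate of a one-parameter subgroup of $\Gb$. The
one-parameter subgroup comes from two extremal arguments in root systems: for
$H$ we minimize the dimension of a fixed space, and for $G$ the length of a
vector. Since a valuation has a centre on $\Xc$, it defines an invariant
linear form on divisors, and these forms suffice to prove \eqref{vanish}.
No rational point is needed, and the ground field is never changed.

Several of the ideas have earlier sources. Valuations defined by generic
translates of curves are due to Luna and Vust \cite[\S4]{LV}. The cyclotomic
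twist of the Galois action on conjugacy classes, which we use in
Section~\ref{sec:lift}, appears in the formulas of \cite{LA} and in the work
of Loughran and Santens \cite{LS}. The link between $[\hT\to\hS]$ and
$\Pic\Xc$ is due to Borovoi and van Hamel \cite{BvH1,BvH2}; we reprove what we
need of it in Section~\ref{sec:semi}.

The results are as follows.

\smallskip
-- In characteristic zero we prove the formula of \cite{BDH} under its
original hypotheses (Theorem~\ref{main}). The whole proof is contained in
Sections~\ref{sec:semi}--\ref{sec:zero}.

-- For reductive $G$, the same proof works over any field of characteristic
$p$ as soon as $X^c$ exists, $p$-torsion included (Theorem~\ref{charp}). Over
a general field, \cite[\S8]{BDH} obtains this only on the assumption that
$H^1(X^c,\mathcal O)$ and $H^2(X^c,\mathcal O)$ vanish. The formulas for
finite and global fields follow (Corollary~\ref{arith}).

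-- As a complement, the same root system arguments give the vanishing of
$\Br\Xc$ for connected $H$ in characteristic zero (Theorem~\ref{geom}).

\section{Notation and conventions}

Outside Section~\ref{sec:p}, the field $k$ has characteristic zero. We fix a
separable closure $\kb$, put $\Gamma=\Gal(\kb/k)$, and denote base change to
$\kb$ by a bar. We write $\Br_1X^c=\ker[\Br X^c\to\Br\Xc]$, and
$\Br_1X^c/\Br k$ for its quotient by the image of $\Br k$. Two-term complexes
are placed in degrees $-1$ and $0$. For a bounded complex $M$ of discrete
$\Gamma$-modules,
\[
\Sha^i_\oa(M)=\ker\Big[H^i(\Gamma,M)\to\prod_CH^i(C,M)\Big],
\]
where $C$ runs over the closed procyclic subgroups of $\Gamma$. The group of
geometric characters of a group $A$ is $\widehat A$, and the cocharacter
lattice of a torus $A$ is $Y(A)$.

In Sections~\ref{sec:semi}--\ref{sec:zero} we keep the hypotheses of the
introduction. Thus $H\subset\Gb$ is the stabilizer of a point $x\in X(\kb)$,
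and there is an exact sequence
\[
1\to L\to H\to S\to1
\]
with $L$ connected, $\widehat L=0$, and $S$ of multiplicative type. We have
$\widehat H=\hS$ and $\widehat G=\hT$. Let $\pi:\Gb\to\Xb$ be the $H$-torsor
$g\mapsto gx$, and put $P=\Pic\Xc$.

For $\sigma\in\Gamma$, a \emph{$\sigma$-automorphism} of a $\kb$-variety or
$\kb$-group is a $\sigma$-semilinear automorphism. It acts on functions,
characters and cocharacters by transport of structure. By a \emph{lift} of
$\sigma$ we mean a $\sigma$-automorphism of the group $\Gb$ of the form
\[
\tau(g)=g_\sigma^{-1}\sigma(g)g_\sigma,\qquad\text{where }
g_\sigma\in G(\kb),\quad\sigma(x)=g_\sigma x.
\]
A lift preserves $H$ and $L$, and the other lifts are the $\inn(b)\circ\tau$
with $b\in H$. All lifts therefore act in the same way on $\hS$. This is the
Galois action which defines the canonical $k$-form of $S$. On $\hT$ they
induce the usual action.

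Besides the basic structure theory of linear algebraic groups, we use two
classical facts \cite[Lemmes 6.5 and 6.9]{San}. The first is Rosenlicht's
lemma: a unit on a product of smooth connected $\kb$-varieties is a product of
units on the factors, and a unit on $\Gb$ is a constant multiple of a
character. The second is that $\Pic\Gb=0$ if and only if the reductive
quotient of $G$ has simply connected derived group. Hence, for a maximal torus
$D$ of $\Gb$, we have an exact sequence
\begin{equation}\label{coroots}
0\to Q^\vee\to Y(D)\to Y(T)\to0,
\end{equation}
where $Q^\vee$ is the lattice spanned by the coroots of that quotient.

\section{Semi-invariant functions, relation with the complex
$[\hT\to\hS]$}\label{sec:semi}

A function $f\in\kb(G)^*$ is \emph{semi-invariant of weight} $\chi\in\hS$ if
$f(gb)=\chi(b)f(g)$ for $b\in H$. Let $E$ be the group of semi-invariant
functions modulo $\kb^*$. Those of trivial weight form the subgroup
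$F=\kb(X)^*/\kb^*$.

We let $\sigma\in\Gamma$ act on $E$ through the $\sigma$-automorphism
\begin{equation}\label{action}
g\longmapsto\sigma(g)g_\sigma=g_\sigma\tau(g)
\end{equation}
of the variety $\Gb$, which covers the action of $\sigma$ on $\Xb$. Another
choice of $g_\sigma$ changes \eqref{action} by a right translation by an
element of $H$, and this has no effect on $E$. We may take
$g_{\sigma\sigma'}=\sigma(g_{\sigma'})g_\sigma$, and $g_\sigma=1$ when
$\sigma$ fixes $x$. So $E$ is a discrete $\Gamma$-module.

\begin{lem}\label{seq}
The weight and the divisor give exact sequences of $\Gamma$-modules
\[
0\to F\to E\to\hS\to0,\qquad 0\to\hT\to E\to\Div\Xb\to0.
\]
\end{lem}

\begin{proof}
By descent along $\pi$, the semi-invariants of a given weight are the nonzero
rational sections of a line bundle on $\Xb$. Such sections exist, which gives
the first sequence. Taking the divisor of a section defines $E\to\Div\Xb$, and
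the kernel is $\hT$ by Rosenlicht's lemma.

Let $\Delta\in\Div\Xb$. As $\Pic\Gb=0$, we can write $\pi^*\Delta=\dv f$. Then
$f(gb)/f(g)$ is a unit on $\Gb\times H$. It is thus of the form
$\chi(b)\eta_b(g)$, where $\eta_b\in\hT$ depends only on the connected
component of $b$. Computing $f(gbb')$ in two ways shows that $b\mapsto\eta_b$
is a homomorphism. Its image is finite and $\hT$ is torsion-free, so it is
trivial. Hence $f$ is semi-invariant.
\end{proof}

Let $\Div_\infty$ be the permutation module of divisors on $\Xc$ supported
outside $\Xb$. The next statement is contained in \cite{BvH1,BvH2}.

\begin{prop}\label{easy}
There is a functorial exact sequence
\begin{equation}\label{long}
0\to H^1(k,P)\to H^1(k,[\hT\to\hS])\to H^2(k,\Div_\infty),
\end{equation}
and the image of $H^1(k,P)$ contains $\Sha^1_\oa([\hT\to\hS])$.
\end{prop}

\begin{proof}
Dividing $[F\oplus\hT\to E]$ by one or the other of its acyclic subcomplexes
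$[F\to F]$ and $[\hT\to\hT]$, we get quasi-isomorphisms
\[
[\hT\to\hS]\longleftarrow[F\oplus\hT\to E]\longrightarrow[F\to\Div\Xb].
\]
The last complex is the quotient by $\Div_\infty$ of $[F\to\Div\Xc]$, which is
a resolution of $P$. Since $H^1(k,\Div_\infty)=0$, we obtain \eqref{long}. By
Shapiro's lemma, $H^2(k,\Div_\infty)$ is a sum of groups $\Hom(\Gamma',\Q/\Z)$
with $\Gamma'$ open in $\Gamma$. A character which vanishes on all procyclic
subgroups is zero, so $\Sha^2_\oa(\Div_\infty)=0$. This gives the inclusion.

The construction is compatible with extension of $k$, and right translation
shows that it does not depend on $x$. Consider an equivariant morphism
$(G',X')\to(G,X)$, with compatible base points and compactifications. In $F$,
$E$ and the divisor groups, keep only the elements whose divisor does not
contain the image of $\overline{X'}$ in its support. These can be pulled back.
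All the sequences above remain exact, because a line bundle is trivial near
the generic point of that image. This proves functoriality.
\end{proof}

\section{Lifting elements of finite order}\label{sec:lift}

Fix $\sigma\in\Gamma$. For a $\kb$-group $A$, let $\Lambda(A)$ be the set of
homomorphisms $\varprojlim\mu_n\to A$ which factor through some $\mu_n$.
Evaluation at a fixed topological generator identifies $\Lambda(A)$ with the
set of elements of finite order of $A$. However, a $\sigma$-automorphism
$\tau$ of $A$ will always act on $\Lambda(A)$ by transport of structure:
$(\tau h)(\sigma\zeta)=\tau(h(\zeta))$.

A \emph{rational cocharacter} of $A$ is a formal quotient
$\lambda=\lambda_0/n$, with $\lambda_0:\Gm\to A$ a homomorphism and $n\ge1$.
We put $\exp\lambda=\lambda_0|_{\mu_n}\in\Lambda(A)$. If $A$ is of
multiplicative type, then $\Lambda(A)=\Hom(\widehat A,\Q/\Z)$. If $A$ is a
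torus, $\exp$ identifies this group with $Y(A)_\Q/Y(A)$. Both identifications
commute with $\sigma$-automorphisms.

On the rational cocharacters of a maximal torus of a reductive group we use
the form $(y,y')=\sum_\alpha\langle\alpha,y\rangle\langle\alpha,y'\rangle$,
where $\alpha$ runs over the roots, and we write $|y|^2=(y,y)$. This form is
invariant under all automorphisms of the root datum, and positive definite on
the span of the coroots.

We begin with a well-known fact; compare the twisted Coxeter elements of
\cite[\S7]{Sp}.

\begin{lem}\label{elliptic}
Let $u$ be an isometry of a finite-dimensional $\Q$-vector space $V$ with a
positive definite form. Let $W$ be a group generated by reflections $w_\alpha$
in vectors $\alpha$ which span $V$. Then $wu-1$ is invertible for some
$w\in W$.
\end{lem}

\begin{proof}
Replace $u$ by an element of $Wu$ whose fixed space $V^u$ has the least
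dimension. If $V^u\ne0$, one of the vectors $\alpha$ is not orthogonal to
$V^u$. Suppose that $w_\alpha uy=y$. Then $uy-y=w_\alpha y-y$ is both
orthogonal to $V^u$ and a multiple of $\alpha$, so it is zero. Thus
$V^{w_\alpha u}\subset V^u\cap\alpha^\perp$, which contradicts minimality.
\end{proof}

\begin{prop}\label{liftH}
Let $s\in\Lambda(S)$ be fixed by $\sigma$. There are a lift $\tau$ of $\sigma$
and an element $h\in\Lambda(H)$ above $s$ such that $\tau h=h$.
\end{prop}

\begin{proof}
Start with any lift $\tau$. It is enough to find $h$ above $s$ such that
$\tau h$ is conjugate to $h$ under $L$. In doing so we may compose $\tau$ with
conjugations by elements of $L$.

The unipotent radical $U$ of $L$ has a finite characteristic filtration whose
quotients are $\Q$-vector spaces. An extension of a finite cyclic group by $U$
therefore splits, uniquely up to conjugation by $U$. So every element of
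$\Lambda(H/U)$ comes from a single $U$-conjugacy class in $\Lambda(H)$. We may
thus divide by $U$ and assume that $L$ is semisimple.

Choose a Borel subgroup $B$ of $L$ and a maximal torus $R\subset B$, and
arrange that $\tau$ preserves both. The normalizer $A$ of the pair $(B,R)$ in
$H$ is an extension of $S$ by $R$. Hence $s$ acts on $R$ and permutes the
simple coroots. Let $R_1$ be the largest subtorus of $R$ fixed pointwise by
$s$. It is stable under $\tau$.

\smallskip
\emph{Step 1: the elements of $\Lambda(A)$ above $s$.}
Let $a\in A$ lie above $s$. Some power of $a$ lies in $R$ and commutes with
$a$, so $a^m\in R_1$ for some $m\ge1$. Dividing $a$ by an $m$-th root of $a^m$
in $R_1$, we obtain $\theta\in\Lambda(A)$ above $s$. Since $\theta$ has finite
order, $R$ is the product of $R_1$ and the subtorus
$\{\theta^{-1}y\theta y^{-1}:y\in R\}$. Consequently:
\begin{quote}
$(*)$ every element of $\Lambda(A)$ above $s$ is conjugate under $R$ to
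$\theta r$ for some $r\in\Lambda(R_1)$.
\end{quote}

\emph{Step 2: the choice of $\tau$.}
Put $V=Y(R_1)_\Q$. For each $s$-orbit $J$ of simple coroots, let $\alpha_J$ be
the sum of its elements. Let $w_J$ be the longest element of the group
generated by the corresponding simple reflections. The $\alpha_J$ form a basis
of $V$. The element $w_J$ commutes with $s$ and sends $\alpha_J$ to
$-\alpha_J$. It fixes $V\cap\alpha_J^\perp$, because an $s$-invariant vector
orthogonal to $\alpha_J$ is orthogonal to all of $J$. So $w_J$ acts on $V$ as
the reflection in $\alpha_J$.

By Lemma~\ref{elliptic}, there is an element $w$ of the Weyl group, commuting
with $s$, such that $w\tau-1$ is invertible on $V$. Let $\dot w\in L$
represent $w$ and put $\tau'=\inn(\dot w)\circ\tau$. Then $\tau'-1$ is
surjective on $\Lambda(R_1)=V/Y(R_1)$.

\smallskip
\emph{Step 3: the fixed element.}
As $w$ commutes with $s$, conjugation by $\dot w$ preserves the coset
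$\theta R$. Thus $\tau'\theta$, like $\tau\theta$, is an element of
$\Lambda(A)$ above $s$. By $(*)$, after multiplying $\dot w$ by an element of
$R$ we have $\tau'\theta=\theta r$ with $r\in\Lambda(R_1)$. Write
$r=r'\,(\tau'r')^{-1}$ with $r'\in\Lambda(R_1)$. Then $h=\theta r'$ is fixed
by $\tau'$.
\end{proof}

\begin{prop}\label{liftG}
Let $\tau$ be a $\sigma$-automorphism of the group $\Gb$. Let
$h\in\Lambda(\Gb)$ and $\nu\in Y(T)_\Q$ be fixed by $\tau$, and suppose that
$h$ maps to $\exp\nu$. Let $Z$ be the identity component of the centralizer of
$h$. Then $\Gb$ has a rational cocharacter $\lambda$ above $\nu$ such that
$\exp\lambda=h$ and $\tau\lambda$ is conjugate to $\lambda$ under $Z$.
\end{prop}

\begin{proof}
Being semisimple, $h$ lies in a maximal torus $D$ of $\Gb$. Both $D$ and
$\tau(D)$ are maximal tori of $Z$, so after composing $\tau$ with a
conjugation from $Z$ we have $\tau(D)=D$. By \eqref{coroots}, the elements
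$\lambda\in Y(D)_\Q$ above $\nu$ with $\exp\lambda=h$ form a coset of
$Q^\vee$. This coset is stable under $\tau$. Choose $\lambda$ in it with
$|\lambda|^2$ minimal.

Write $\tau\lambda-\lambda=\beta_1^\vee+\dots+\beta_m^\vee$ as a sum of as few
coroots as possible. Then $(\beta_i^\vee,\beta_j^\vee)\ge0$ for all $i,j$,
since otherwise $\beta_i^\vee+\beta_j^\vee$ would be a coroot or zero. Now
\[
0=|\tau\lambda|^2-|\lambda|^2
=\sum_i\big(|\lambda+\beta_i^\vee|^2-|\lambda|^2\big)
+2\sum_{i<j}(\beta_i^\vee,\beta_j^\vee).
\]
Every term on the right is nonnegative, hence zero. So the $\beta_i^\vee$ are
pairwise orthogonal. Moreover $\langle\beta_i,\lambda\rangle=-1$, because
\[
|\lambda+\beta_i^\vee|^2-|\lambda|^2
=\big(\langle\beta_i,\lambda\rangle+1\big)\,|\beta_i^\vee|^2.
\]
It follows that $\tau\lambda=w_{\beta_1}\cdots w_{\beta_m}\lambda$.

Finally $\beta_i(h)=1$, as $\langle\beta_i,\lambda\rangle$ is an integer. The
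root subgroups for $\pm\beta_i$, taken in a Levi subgroup containing $D$,
therefore lie in $Z$. Hence $w_{\beta_i}$ has a representative in $Z$.
\end{proof}

\paragraph{Remark.}
Proposition~\ref{liftH} takes the place of Douai's theorem in \cite{BDH}, the
element $w\tau$ playing the part of an anisotropic torus.
Proposition~\ref{liftG} takes the place of the vanishing of $H^1$ for simply
connected groups over local fields. It is a form of the classical property of
affine Weyl groups which underlies Steinberg's connectedness theorem
\cite{St}.

\section{Invariant valuations}

\begin{prop}\label{val}
Let $\sigma\in\Gamma$, and let $\ell:E\to\Q$ be a $\sigma$-invariant
homomorphism with $\ell(F)\subset\Z$. There is a valuation $v:\kb(G)^*\to\Q$,
zero on $\kb^*$ and possibly trivial, such that:

\smallskip
{\rm(a)} the homomorphism $E\to\Q$ induced by $v$ is $\sigma$-invariant;

{\rm(b)} $v=\ell$ on $\hT$;

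{\rm(c)} $v\equiv\ell\pmod\Z$ on $E$.
\end{prop}

\begin{proof}
The reduction of $\ell$ modulo $\Z$ factors through $E/F=\hS$, and so defines
$s\in\Lambda(S)$. The restriction of $\ell$ to $\hT$ is an element
$\nu\in Y(T)_\Q$. Both are fixed by $\sigma$, and $s$ maps to $\exp\nu$. Take
$\tau$ and $h$ from Proposition~\ref{liftH}, and then $Z$ and
$\lambda=\lambda_0/n$ from Proposition~\ref{liftG}.

Let $(g,z)$ be the generic point of the irreducible variety $\Gb\times Z$. For
$f\in\kb(G)^*$, the function $f_\lambda(t)=f(g\lambda_0(t)z)$ is a nonzero
element of $\kb(\Gb\times Z)(t)$. We define
\[
v(f)=\frac1n\ord_{t=0}f_\lambda(t).
\]

Since $g$ and $z$ are generic, this valuation is invariant under left
translations, and it does not change when $\lambda$ is conjugated by an
element of $Z$. The automorphism $\tau$ preserves $Z$ and carries the
valuation defined by $\lambda$ to the one defined by $\tau\lambda$. Hence
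$\tau$ fixes $v$, and (a) follows from \eqref{action}.

If $f\in\hT$, then $f_\lambda(t)=f(gz)\,t^{n\langle f,\nu\rangle}$. This gives
(b).

Let $f$ be semi-invariant of weight $\chi$. For $\zeta\in\mu_n$, the element
$\lambda_0(\zeta)=h(\zeta)$ lies in $H$ and commutes with $z$. Therefore
\begin{equation}\label{monodromy}
f_\lambda(\zeta t)=\chi(h(\zeta))\,f_\lambda(t).
\end{equation}
Comparing the terms of lowest order, we get $\zeta^{nv(f)}=\chi(s(\zeta))$. By
the definition of $s$, this is (c).
\end{proof}

\section{Fields of characteristic zero}\label{sec:zero}

We can now prove the theorem of Borovoi, Demarche and Harari.

\begin{theo}\label{main}
Over a field $k$ of characteristic zero, let $X$ be a homogeneous space of a
connected linear group $G$, with a smooth compactification $X^c$. Assume that
$\Pic\Gb=0$ and that the geometric stabilizer $H$ is of type (ssumult). Let
$T$ be the largest quotient torus of $G$, and $S$ the canonical $k$-form of
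the largest quotient of multiplicative type of $H$. Then
\[
H^1(k,\Pic\Xc)\simeq\Sha^1_\oa([\hT\to\hS]).
\]
Consequently there is a functorial injection
\[
\Br_1X^c/\Br k\hookrightarrow\Sha^1_\oa([\hT\to\hS]),
\]
and it is bijective when $X(k)\ne\emptyset$ or $H^3(k,\Gm)=0$.
\end{theo}

The main step is the following.

\begin{prop}\label{coinv}
For every $\sigma\in\Gamma$, the group $P/(\sigma-1)P$ is torsion-free.
\end{prop}

\begin{proof}
Here ``invariant'' means invariant under $\sigma$. We show that every
invariant homomorphism $\varphi:P\to\Q/\Z$ lifts to an invariant homomorphism
$P\to\Q$. This suffices: every character of $P/(\sigma-1)P$ then vanishes on
the torsion subgroup, and characters separate points.

Since $\sigma$ permutes the prime divisors, $\varphi$ lifts to an invariant
homomorphism $\psi:\Div\Xc\to\Q$. The composite $\psi\circ\dv$ maps $F$ to
$\Z$. The $\Q[\sigma]$-module $E\otimes\Q$ is semisimple, because all orbits
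of $\sigma$ are finite. So $\psi\circ\dv$ extends to an invariant homomorphism
$\ell:E\to\Q$. Let $v$ be given by Proposition~\ref{val}. We use it to define
two invariant homomorphisms $\psi_1,\psi_2:\Div\Xc\to\Z$.

First, $\ell-v$ has integer values and vanishes on $\hT$. By Lemma~\ref{seq},
it comes from an invariant homomorphism $\Div\Xb\to\Z$. Let $\psi_1$ be the
composite of the latter with the restriction $\Div\Xc\to\Div\Xb$.

Second, $v$ restricts to an invariant valuation of $\kb(X)$ with integer
values. As $X^c$ is proper, this valuation has a unique centre $\xi\in\Xc$,
which is fixed by $\sigma$. Let $\psi_2(\Delta)$ be the value of $v$ on a
local equation of $\Delta$ at $\xi$.

For $f\in F$ we have
\[
(\psi-\psi_1-\psi_2)(\dv f)=\ell(f)-\big(\ell(f)-v(f)\big)-v(f)=0.
\]
Thus $\psi-\psi_1-\psi_2$ defines an invariant homomorphism $P\to\Q$, and its
reduction modulo $\Z$ is $\varphi$.
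\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C\subset\Gamma$ be topologically generated by $\sigma$. A continuous
cocycle $C\to P$ is determined by its value at $\sigma$, so $H^1(C,P)$ embeds
in $P/(\sigma-1)P$. Being a torsion group, it is zero by
Proposition~\ref{coinv}. This proves \eqref{vanish}.

The image of $H^1(k,P)$ in \eqref{long} is therefore contained in
$\Sha^1_\oa([\hT\to\hS])$, and Proposition~\ref{easy} gives the opposite
inclusion. The last assertion follows from the Hochschild--Serre exact
sequence
\[
\Br k\to\Br_1X^c\to H^1(k,P)\to H^3(k,\Gm),
\]
whose last arrow is zero when $X(k)\ne\emptyset$ (see
\cite[Proposition 1.1]{CTK2}).
\end{proof}

\section{Positive characteristic: global fields and finite fields}
\label{sec:p}

In this section $k$ has characteristic $p>0$. As in \cite{BDH}, the definition
of type (ssumult) now requires $L$ and $S$ to be smooth.

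\begin{theo}\label{charp}
Let $G$ be a connected reductive $k$-group with $\Pic\Gb=0$. Let $X$ be a
homogeneous space of $G$ with geometric stabilizer of type (ssumult), and
suppose that $X$ has a smooth compactification $X^c$. Then the conclusions of
Theorem~\ref{main} and Proposition~\ref{coinv} hold.
\end{theo}

\begin{proof}
Section~\ref{sec:semi} does not use the characteristic, and
Section~\ref{sec:zero} uses it only through Proposition~\ref{val}. The
valuation may be constructed over an algebraic closure of $\kb$ and then
restricted. Indeed, $\sigma$ extends uniquely to that field, $\hT$ and $\hS$
do not change, and $L$ acquires no characters, since a power of a character
would be defined over $\kb$.

We now regard $\mu_n$ as a group scheme, so that
$\Lambda(S)=\Hom(\hS,\Q/\Z)$ still holds. In the proof of
Proposition~\ref{coinv}, let $p^am$ be the order of the element $s$ attached
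to $\ell$, with $m$ prime to $p$. It suffices to lift $p^a\varphi$ and
$m\varphi$. So we need Proposition~\ref{liftH} only in two cases.

\smallskip
(i) \emph{The order of $s$ is prime to $p$.} The proof goes through with
elements of order prime to $p$. The group $U$ is now filtered by
$\mathbf F_p$-vector spaces, which gives the same reduction. In Step~1 we
replace $\theta$ by its prime-to-$p$ part. In Step~2, the map $\tau'-1$ is
still surjective on the prime-to-$p$ part of $V/Y(R_1)$.

(ii) \emph{The order of $s$ is a power of $p$.} Then $s$ factors through the
identity component $S^0$, which is a torus. Let $R'$ be a maximal torus of
$H$. It maps onto $S^0$, and the kernel $R=R'\cap L$ is a maximal torus of $L$
\cite[Corollary A.2.7]{CGP}. The coroots span $Y(R)_\Q$. By
Lemma~\ref{elliptic}, there is a lift $\tau$ which preserves $R'$ and for
which $\tau-1$ is surjective on $\Lambda(R)$. The exact sequence
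\[
0\to\Lambda(R)\to\Lambda(R')\to\Lambda(S^0)\to0
\]
then gives a $\tau$-fixed element $h\in\Lambda(R')$ above $s$.

\smallskip
In both cases $h$ factors through a torus of $G$. The proof of
Proposition~\ref{liftG} therefore applies, with $Z$ the reduced identity
component of the centralizer of the homomorphism $h$. So does the proof of
Proposition~\ref{val}, if in \eqref{monodromy} we take for $\zeta$ the
universal point of the scheme $\mu_n$.
\end{proof}

We recover the formulas of \cite[Th\'eor\`emes 7.3 and 7.6]{BDH}.

\begin{cor}\label{arith}
Keep the hypotheses of Theorem~\ref{charp}.

{\rm(a)} If $k$ is finite, then $\Br_1X^c=0$.

{\rm(b)} If $k$ is a global field, then $\Br_1X^c/\Br k$ is isomorphic to the
group $\Sha^1_\omega([\hT\to\hS])$ of classes in $H^1(k,[\hT\to\hS])$ which
vanish at almost all places.
\end{cor}

\begin{proof}
(a) Here $\Gamma$ is procyclic and $\Br k=0$.

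(b) We have $H^3(k,\Gm)=0$, so $\Br_1X^c/\Br k=H^1(k,P)$. By Lemma~\ref{seq},
$\Pic\Xb$ is a quotient of $\hS$, so $P$ is finitely generated. It is
torsion-free by Proposition~\ref{coinv} with $\sigma=1$. At almost every
place, inertia thus acts trivially on $P$, and the local $H^1$ of $P$ is
inflated from the unramified quotient. It vanishes by Proposition~\ref{coinv}
applied to a Frobenius element. Conversely, by the Chebotarev theorem, a class
in $H^2(k,\Div_\infty)$ which vanishes at almost all places is zero. We
conclude by \eqref{long}.
\end{proof}

\paragraph{Remark.}
If $H$ is smooth and connected, (a) holds without the hypothesis $\Pic\Gb=0$.
One replaces $G$ by a central extension of $G$ by a torus, chosen to have
simply connected derived group. The stabilizer remains smooth and connected.

\section{The geometric Brauer group}

For connected $H$, the next result allows one to replace $\Br_1X^c$ by
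$\Br X^c$ in Theorem~\ref{main}. It is due to Bogomolov \cite{Bog} for simply
connected $G$. The general case is in \cite[Th\'eor\`eme 5.1]{BDH}, and
Borovoi \cite{Bo} later deduced it from Bogomolov's. We combine Bogomolov's
idea of restricting to bicyclic subgroups with Section~\ref{sec:lift}.

\begin{theo}\label{geom}
Let $H\subset G$ be connected linear groups over an algebraically closed field
of characteristic zero, and let $X^c$ be a smooth compactification of $X=G/H$.
Then $\Br X^c=0$.
\end{theo}

\begin{proof}
Replacing $G$ by a central extension by a torus, we may assume that $\Pic G=0$
\cite[Lemme 1.5]{CTK2}. The group $\Br X^c$ is the unramified subgroup of
$\Br X$. Unramified classes pull back to unramified classes, and they vanish
on rational varieties \cite[\S5]{CTS2}. So a class $\alpha\in\Br X^c$ dies in
$\Br G$. By Sansuc's exact sequence, in the form given in \cite[\S2]{BD},
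every class in $\ker[\Br X\to\Br G]$ is the obstruction to lifting the
$H$-torsor $G\to X$ to some central extension $H_1$ of $H$ by $\Gm$. Suppose
that $\alpha\ne0$, so that the corresponding extension does not split.

Let $M$ be the derived group of a Levi subgroup of $H_1$. If $M\cap\Gm$ were
trivial, the identity character of $\Gm$ would extend to $H_1$ and split the
extension. Choose $c\ne1$ in $M\cap\Gm$. It is a torsion point of a maximal
torus $R$ of $M$. By Lemma~\ref{elliptic} with $u=1$, some $a_1\in M$
normalizes $R$ and has only finitely many fixed points in $R$. Then $a_1$ has
finite order, and $c=[a_1,b_1]$ for some $b_1\in R$ of finite order. The
images $a,b\in H$ of $a_1,b_1$ commute.

Apply Proposition~\ref{liftG} with $\sigma=1$, $\tau=\inn(b)$, $h=a$ and any
compatible $\nu$. For some $z\in Z$, the element $z^{-1}b$ centralizes
$\lambda$. The centralizer of $\lambda$ is connected and commutes with $a$, so
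$b\in Z$. A maximal torus of $Z$ which contains $b$ also contains $a$.

Choose $n$ with $a_1^n=b_1^n=1$, and a generator $\zeta$ of $\mu_n$. Since $a$
and $b$ lie in a torus, there is a homomorphism $\Gm^2\to G$ sending
$(\zeta,1)$ to $a$ and $(1,\zeta)$ to $b$. It induces a morphism from
$\Gm^2/\mu_n^2\simeq\Gm^2$ to $X$. The extension of $\mu_n^2$ induced by $H_1$
has commutator $c$. So the pull-back of $\alpha$ is, up to sign, the class of
the symbol algebra $(t_1,t_2)_c$ in the coordinates of $\Gm^2$. This class is
ramified along $t_1=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog} F. A. Bogomolov, \emph{Brauer groups of the fields of invariants
of algebraic groups}, Mat. Sb. \textbf{180} (1989), 279--293.

\bibitem{Bo} M. Borovoi, \emph{On the unramified Brauer group of a homogeneous
space}, arXiv:1206.1023.

\bibitem{BD} M. Borovoi and C. Demarche, \emph{Manin obstruction to strong
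approximation for homogeneous spaces}, Comment. Math. Helv. \textbf{88}
(2013), 1--54.

\bibitem{BDH} M. Borovoi, C. Demarche and D. Harari, \emph{Complexes de
groupes de type multiplicatif et groupe de Brauer non ramifi\'e des espaces
homog\`enes}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 651--692. Our
references are to the preprint arXiv:1203.5964 of March 2012.

\bibitem{BvH1} M. Borovoi and J. van Hamel, \emph{Extended Picard complexes
and linear algebraic groups}, J. reine angew. Math. \textbf{627} (2009),
53--82.

\bibitem{BvH2} M. Borovoi and J. van Hamel, \emph{Extended equivariant Picard
complexes and homogeneous spaces}, Transform. Groups \textbf{17} (2012),
51--86.

\bibitem{BK} M. Borovoi and B. Kunyavski\u\i, \emph{Arithmetical birational
invariants of linear algebraic groups over two-dimensional geometric fields},
with an appendix by P.~Gille, J. Algebra \textbf{276} (2004), 292--339.

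\bibitem{CTK1} J.-L. Colliot-Th\'el\`ene and B. Kunyavski\u\i, \emph{Groupe de
Brauer non ramifi\'e des espaces principaux homog\`enes de groupes
lin\'eaires}, J. Ramanujan Math. Soc. \textbf{13} (1998), 37--49.

\bibitem{CTK2} J.-L. Colliot-Th\'el\`ene and B. Kunyavski\u\i, \emph{Groupe de
Picard et groupe de Brauer des compactifications lisses d'espaces
homog\`enes}, J. Algebraic Geom. \textbf{15} (2006), 733--752.

\bibitem{CTS1} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La
$R$-\'equivalence sur les tores}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10}
(1977), 175--229.

\bibitem{CTS2} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{The
rationality problem for fields of invariants under linear algebraic groups
(with special regards to the Brauer group)}, in: Algebraic groups and
homogeneous spaces, Tata Inst. Fund. Res., 2007, 113--186.

\bibitem{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive
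groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem{LS} D. Loughran and T. Santens, \emph{Malle's conjecture and Brauer
groups of stacks}, arXiv:2412.04196.

\bibitem{LA} G. Lucchini Arteche, \emph{Groupe de Brauer non ramifi\'e
alg\'ebrique des espaces homog\`enes}, arXiv:1312.3103.

\bibitem{LV} D. Luna and Th. Vust, \emph{Plongements d'espaces homog\`enes},
Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem{San} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des
groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew.
Math. \textbf{327} (1981), 12--80.

\bibitem{Sp} T. A. Springer, \emph{Regular elements of finite reflection
groups}, Invent. Math. \textbf{25} (1974), 159--198.

\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}

\end{document}
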